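# The homogenized chessboard at every contrast, and a rigidity theorem for rectangular media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homogenized metric of the planar chessboard with refractive indices $1$ and $\beta$, for every $\beta>1$. Amar, Crasta and Malusa left the range $\beta<\sqrt{3/2}$ open. The unit ball is a polygon exactly when $\beta\ge\beta_*\approx1.17868$. Below $\beta_*$ it has infinitely many corners, which accumulate at finitely many points. The number of these points is asymptotic to $8/(\pi^2(\beta-1))$ as $\beta\to1$. We also prove a dichotomy for all periodic indices $a$ that are constant on the cells of a rectangular grid: either $a^2=f(x)+g(y)$, or the unit ball has only countably many extreme points.

## 1. Introduction

A *rectangular medium* is a function $a:\mathbb R^2\to(0,\infty)$ that is periodic in $x$ and $y$ and constant on the open cells of a periodic grid of horizontal and vertical lines. On the grid lines, $a$ equals the least adjacent value. The *length* of a curve is $\int a\,ds$. It is lower semicontinuous, so shortest curves exist. Let $d$ be the resulting distance. The *homogenized metric*, or stable norm, and its unit ball are
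$$\Phi(\xi)=\lim_{T\to\infty}\frac{d(0,T\xi)}T,\qquad \mathfrak B=\{\Phi\le1\}.$$
The ball $\mathfrak B$ is the limit shape of a wave front in the medium.

In the *chessboard*, the cell $(i,i+1)\times(j,j+1)$ is *light*, with $a=1$, if $i+j$ is even. Otherwise it is *dark*, with $a=\beta>1$. Here $\Phi$ has the symmetries of the square, so it suffices to describe it for $0\le y\le x$.

### Previous results

Acerbi and Buttazzo [1] showed that the chessboard norm is not Riemannian. At high contrast $\mathfrak B$ is a regular octagon [5, Chapter 16]. The best results known to me are those of Amar, Crasta and Malusa [2]:

- $\mathfrak B$ is the octagon for $\beta\ge\beta^c_0\approx1.24084$, and a 16-gon for $\sqrt{3/2}\le\beta<\beta^c_0$.
- For smaller $\beta$, they compute $\Phi$ in cones around the axes. These cones shrink to the axes as $\beta\to1$.
- Their Example 5.6 shows that their description of the geodesics fails for $\beta<\beta_*$.

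Balls with infinitely many corners were found for impenetrable square inclusions by Schwetlick, Sutton and Zimmer [10], who suggested a connection with the low-contrast chessboard. Montealegre [9] computed the ball of a slit torus in terms of Farey fractions. In both problems the geodesics are straight between obstacles, and there is no refraction.

For smooth nonflat periodic metrics, $\mathfrak B$ is strictly convex and has corners [3, 4]. For continuous media, Tran and Yu [11] proved differentiability in irrational directions. They asked whether a nonconstant continuous medium can have an everywhere differentiable ball.

### The solution of the chessboard problem

Put $\delta=\beta^2-1$. We attach functions $F_v$ to certain integer vectors $v$. Each is a sum of square roots of affine functions, defined on the open interval where all radicands are positive. We shall see that $F_v$ has a unique maximum point $s(v)$, and we put $\ell(v)=F_v(s(v))$. Start with
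$$v_k=(2k+1,1),\qquad F_{v_k}(s)=\sqrt s+(k+1)\sqrt{1-s}+k\sqrt{\beta^2-s}\qquad(k\ge0).$$
Let $K$ be the least $k$ minimizing $\ell(v_k)-2k$. The initial list consists of the pairs $(v_k,v_{k-1})$ with $1\le k\le K$.

**Splitting rule.** If a pair $(u,v)$ in the list has $s(v)-s(u)>\delta$, put $w=u+v$ and define, for $k\ge1$,
$$\begin{aligned}F_{v+kw}(s)&=(k+1)F_v(s)+kF_u(s-\delta),\\ F_{u+kw}(s)&=(k+1)F_u(s)+kF_v(s+\delta).\end{aligned}\tag{1}$$
Put $\ell(w)=\max_s\,[F_v(s)+F_u(s-\delta)]$. Replace $(u,v)$ by all the pairs
$$(u+kw,\ u+(k+1)w),\qquad (v+(k+1)w,\ v+kw),\qquad k\ge0 .$$

Repeat as long as possible. Let $\mathcal W$ be the set of sums $w$ of the pairs that were split. Let $\mathcal V$ consist of $v_0,\dots,v_K$, all the vectors $u+kw$ and $v+kw$ created, and $(2,0)$, with $\ell(2,0)=2$.

**Theorem 1.** *For every $\beta>1$ the procedure stops after fewer than $1/(2\delta)$ splits. The extreme points of $\mathfrak B$ in $\{0\le y\le x\}$ are exactly the points $z/\ell(z)$ with $z\in\mathcal V\cup\mathcal W$. Those with $z\in\mathcal V$ are corners between two flat sides. Those with $z\in\mathcal W$ are limits of corners from both sides, and $\partial\mathfrak B$ is differentiable there.*

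For example, at $\beta=1.15$ there is one split, with $w=(4,2)$. The corners in the octant have directions $(1,0)$, $(4k+1,2k+1)$ and $(4k+3,2k+1)$, for $k\ge0$.

**Corollary 2.** *Let $\beta_*\approx1.17868$ be the root in $(1,\sqrt{3/2})$ of*
$$\frac1{\sqrt{3-2\beta^2}}=\frac2{\sqrt{2\beta^2-1}}+\frac1{\sqrt{4\beta^2-3}} .$$
*Then $\mathfrak B$ is a polygon if and only if $\beta\ge\beta_*$. In that case it has 8 or 16 sides.*

At low contrast, the accumulation directions are asymptotically given by the lattice points inside a lemniscate.

**Theorem 3.** *Let $\varepsilon>0$ and let $\beta$ be sufficiently close to $1$. Let $m>n\ge\varepsilon m$ be coprime positive integers with $m+n$ odd. The corners of $\mathfrak B$ accumulate in the direction $(m,n)$ if*
$$\delta\,(m^2+n^2)^2\le(1-\varepsilon)\,4mn,$$
*and do not if $\delta\,(m^2+n^2)^2\ge(1+\varepsilon)\,4mn$. The total number $N(\beta)$ of accumulation points of corners satisfies*
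$$N(\beta)\sim\frac{8}{\pi^2(\beta-1)}\qquad(\beta\to1).$$

### General media

The prevalence of flat sides is not special to the chessboard.

**Theorem 4.** *Let $a$ be any rectangular medium.*

1. *If $a^2=f(x)+g(y)$ off the grid lines, then $\mathfrak B$ is strictly convex.*
2. *Otherwise $\mathfrak B$ has at most countably many extreme points. Thus $\partial\mathfrak B$ consists of open segments and a closed countable set.*

*Moreover, $\partial\mathfrak B$ is everywhere differentiable only if $a$ is constant.*

Part 1 is classical separation of variables. Part 2 is new, and shows that a single strictly convex arc in the wave front forces the metric to be of Liouville type. It is a piecewise constant counterpart of the conjecture that integrable metrics on the torus are Liouville (see [8]). The last assertion answers the analogue, for rectangular media, of the question of Tran and Yu.

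The proofs are self-contained. Taking maxima of minimizers, calibrating curves, and using the finite area of gaps are classical ideas from Aubry–Mather theory [3, 6, 7]. The formula for the length of a one-row path as a concave maximum appears in [2].

## 2. Rays and staircases

This section applies to any rectangular medium. Repeating a curve periodically shows that
$$\Phi(\lambda)\le d(z,z+\lambda)\quad\text{for every point $z$ and period }\lambda.\tag{2}$$
Hence $\Phi(z'-z)\le d(z,z')+C$ for all $z,z'$. Also, if $\Phi(u+v)=\Phi(u)+\Phi(v)$, then convexity makes $\Phi$ linear on the cone spanned by $u$ and $v$.

We call the grid points *vertices*. Away from them, a shortest curve is polygonal, and it is straight in each open cell. Its *momentum* is $a$ times its unit tangent. At an interior point of an edge, the component of the momentum along the edge is continuous (Snell's law), and the curve is not reflected.

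A *glide* is a maximal nondegenerate segment of the curve on a grid line. If a glide ends in the interior of an edge, Snell's law shows that the curve continues at the critical angle into a cell whose index exceeds that of the edge.

A *ray* is a polygonal curve with strictly increasing coordinates that is straight in open cells, obeys Snell's law, and contains no vertex except possibly its endpoints. Its squared horizontal momentum is a constant $A_i$ in column $i$. Its squared vertical momentum is a constant $B_j$ in row $j$. In every cell $(i,j)$ that it crosses,
$$A_i+B_j=a_{ij}^2 .\tag{3}$$
Regard $A$ and $B$ as step functions, place the origin at a vertex, and put
$$X(x)=\int_0^xA^{-1/2},\qquad Y(y)=\int_0^yB^{-1/2},\qquad \tau(x,y)=Y(y)-X(x).$$
Along the ray, $\tau$ is constant and $a\,ds=\sqrt A\,dx+\sqrt B\,dy$.

A *staircase* is a sequence of cells, each the right or upper neighbour of the previous one. Let $\Sigma$ be a staircase from $0$ to a vertex $v=(v^1,v^2)$, that is, from the cell NE of $0$ to the cell SW of $v$. The equations (3) on $\Sigma$ have a one-parameter family of solutions. In terms of the *parameter* $s=B_0$, they are
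$$B_j=\text{const}_j+s,\qquad A_i=\text{const}_i-s .$$
On the open interval $I_\Sigma$ where all these numbers are positive, put
$$F_\Sigma(s)=\int_0^{v^1}\sqrt A+\int_0^{v^2}\sqrt B .$$
If $I_\Sigma\ne\emptyset$, then $F_\Sigma$ is strictly concave and $F_\Sigma'$ decreases from $+\infty$ to $-\infty$. We have $\tau(v;s)=2F'_\Sigma(s)$. For every $z\neq0$ in the rectangle with diagonal $[0,v]$, the number $\tau(z;s)$ is strictly decreasing in $s$.

The increasing curve $\{\tau=0\}$ enters an open cell exactly when
$$\tau(\text{SE corner})<0<\tau(\text{NW corner}).\tag{4}$$
So there is a ray from $0$ to $v$ through $\Sigma$ if and only if (4) holds for every cell of $\Sigma$ at the maximum point of $F_\Sigma$. We then call $\Sigma$ *realized*. The ray is unique and has length $\max F_\Sigma$.

## 3. Constructing the chessboard rays

In Sections 3–6 the medium is the chessboard. Its period lattice is
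$$\Lambda=\{(m,n)\in\mathbb Z^2:m+n\text{ even}\}.$$
At a vertex in $\Lambda$, the NE and SW cells are light. At the other vertices they are dark.

Call a vector *odd* if its coordinates are odd, positive and coprime. For odd $v$, let $\Sigma_v$ be the staircase of cells crossed by the segment $[0,v]$. Write $F_v,I_v,\tau_v$ for the associated objects, and call $v$ realized if $\Sigma_v$ is. For $v=v_k$ this gives the function in the introduction. Each $v_k$ is realized, because its staircase is a single row.

The reflection $z\mapsto v-z$ preserves $\Sigma_v$ and the colours. It fixes the middle row, so it preserves each solution of (3). Thus the first and last cells both carry $(A,B)=(1-s,s)$, and
$$\tau_v(z;s)+\tau_v(v-z;s)=\tau_v(v;s).\tag{5}$$

A staircase ending at a point of $\Lambda$ can be joined to one starting there by inserting a dark cell. By (3), passing through the SE cell lowers $B$ by $\delta$, and passing through the NW cell raises it by $\delta$.

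Let $u,v$ be odd with $\det(u,v)=2$, so that they form a basis of $\Lambda$. Put $w=u+v$ and $c=w/2$. Then $c$ is the only vertex in the open segment $(0,w)$. Define three staircases:

- $\Sigma^+$ joins $\Sigma_v$ to $v+\Sigma_u$ through the SE cell at $v$.
- $\Sigma^-=w-\Sigma^+$. It joins $\Sigma_u$ to $u+\Sigma_v$ through the NW cell at $u$.
- $\Sigma^\infty$ joins all the translates $\Sigma^++lw$, $l\in\mathbb Z$, through the NW cells at the points $lw$.

The strip $\{0<\det(w,z)<2\}$ contains no vertex, so the cells meeting it form a staircase. Every cell of $\Sigma^\infty$ meets the strip. Hence $\Sigma^\infty$ is exactly the set of cells meeting it. This has two consequences.

**(a)** The open segment $(0,v+kw)$ lies in the strip. So $\Sigma_{v+kw}$ consists of $k$ copies of $\Sigma^+$ and one copy of $\Sigma_v$, joined through NW cells.

**(b)** $\Sigma^+$ consists of the cells crossed by $[0,w]$ and the NW cell at $c$. The same holds for $\Sigma^-$ with the SE cell at $c$. In particular, $\Sigma^+$ and $\Sigma^-$ agree up to $c$, and the shorter of $\Sigma_u,\Sigma_v$ is an initial piece of the other.

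**Lemma 5.** *Suppose also that $u,v$ are realized and $s(v)-s(u)>\delta$. Then all $u+kw$ and $v+kw$, $k\ge1$, are odd and realized, and (1) holds. The function $G(s)=F_v(s)+F_u(s-\delta)$ has a unique maximum point $s^+$. The sequence $(s(v+kw))_{k\ge0}$ decreases strictly to $s^+$, and $(s(u+kw))_{k\ge0}$ increases strictly to $s^-=s^+-\delta$.*

*Proof.* We have $G=F_{\Sigma^+}$. By (b), one of $I_u,I_v$ contains the other, and so contains $[s(u),s(v)]$. Hence the domain $I_v\cap(I_u+\delta)$ of $G$ contains $s(u)+\delta$ or $s(v)$, and is nonempty. By the signs of the derivatives, every positive combination of $F_v(s)$ and $F_u(s-\delta)$ has its maximum strictly between $s(u)+\delta$ and $s(v)$. In particular,
$$s^+<s(v),\qquad s^->s(u).$$

*Step 1: $\Sigma^+$ is realized.* Let $\tau^\pm$ belong to $\Sigma^\pm$ with parameter $s^\pm$. Then $\tau^+(w)=0$, and symmetry gives $\tau^-(z)=-\tau^+(w-z)$.

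Let $z$ be the NW corner of a cell of $\Sigma^+$. There are three cases.

- If the cell is in $\Sigma_v$, then $\tau^+(z)=\tau_v(z;s^+)>\tau_v(z;s(v))>0$.
- If it is the joining cell, then $z=v$ and $\tau^+(v)=2F_v'(s^+)>0$.
- If it is in $v+\Sigma_u$, then $w-z$ is the SE corner of a cell of $\Sigma_u$. Thus $\tau^+(z)=-\tau_u(w-z;s^-)>-\tau_u(w-z;s(u))>0$.

Since $\Sigma^\pm$ agree up to $c$ and $s^+>s^-$, we have $\tau^+(z)<\tau^-(z)$ for $z\ne0$ in the rectangle with diagonal $[0,c]$. Equivalently,
$$\tau^+(z)+\tau^+(w-z)<0.\tag{6}$$
By its symmetry, (6) also holds for $z\ne w$ in the rectangle with diagonal $[c,w]$.

Taking $z=c$ gives $\tau^+(c)<0$, which is the required inequality for the NW cell at $c$. If $z$ is the SE corner of any other cell of $\Sigma^+$, then by (b) the point $w-z$ is the NW corner of a cell of $\Sigma^+$. So (6) gives $\tau^+(z)<0$. This proves (4).

*Step 2: the vectors $v+kw$.* They have odd coordinates and $\det(w,v+kw)=2$, so they are odd. In (a), each copy begins with the same parameter, because the changes $-\delta$ and $+\delta$ cancel. Hence $F_{v+kw}=F_v+kG$, as in (1).

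Put $s_k=s(v+kw)$. For $k\ge1$ we have $s_k<s(v)$, so $-kG'(s_k)=F_v'(s_k)>0$. It follows that $s^+<s_{k+1}<s_k$. Also $|G'(s_k)|\le F_v'(s^+)/k$, so $s_k\to s^+$.

Every SE corner of a cell of $\Sigma_{v+kw}$ has the form $z+lw$ with $l\ge0$, where $z$ is either $w$ or the SE corner of a cell of $\Sigma^+$. At that corner, $\tau$ equals
$$\tau_{\Sigma^+}(z;s_k)+l\,\tau_{\Sigma^+}(w;s_k)<\tau^+(z)+l\,\tau^+(w)\le0 .$$
By (5), $\tau$ is then positive at every NW corner. So $v+kw$ is realized.

Exchanging the coordinate axes exchanges the roles of $u$ and $v$ and replaces $s$ by $1-s$. This gives the statements about $u+kw$. ∎

## 4. Minimality

In this section $\beta\le5/4$. A curve is *monotone* if both of its coordinates are nondecreasing. For $v\in\Lambda$ with positive coordinates, a *$v$-minimizer* is a monotone curve that is invariant under translation by $v$ and has length $\Phi(v)$ per period. By (2), all its subarcs are shortest curves.

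We first find a minimizer that separates the vertices as a straight line does.

**Lemma 6.** *Let $v=(m,n)$ be primitive in $\Lambda$, with $m,n>0$, and put $h(z)=\det(v,z)$. There is a $v$-minimizer such that the vertices with $h>0$ lie on or above it, and all other vertices lie on or below it.*

*Proof.* Grid lines have the least index, so a shortest curve from $0$ to $Nv$ meets each of them in a connected set. It therefore traverses each open column at most once, from left to right. Inside a column $a$ does not depend on $x$, so replacing $x(t)$ by its running maximum does not increase the length. Doing the same for $y$ gives a monotone shortest curve.

Monotone curves are 1-Lipschitz graphs over the diagonal $x=y$. Let $e_N$ be the least length per period of such a graph that is invariant under $Nv$. It is attained by compactness, and
$$N\Phi(v)\le e_N\le d(0,Nv).$$
The lengths of $\max(f,g)$ and $\min(f,g)$ have the same sum as those of $f$ and $g$. So the maximum of two minimizing graphs is minimizing. Taking the maximum of the $N$ translates by multiples of $v$ gives $e_N=Ne_1$. Therefore $e_1=\Phi(v)$, and $v$-minimizers exist. They are preserved by finite maxima, by translations in $\Lambda$, and by $z\mapsto-z$.

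Take the maximum of the translates of one minimizer by all $\lambda\in\Lambda$ with $h(\lambda)\le0$. Only finitely many translates contribute, so this is a minimizer. It lies on or below each of its own translates with $h(\lambda)\ge0$.

We have $h(\Lambda)=2\mathbb Z$ and $h(\mathbb Z^2\setminus\Lambda)=n+2\mathbb Z$. The minimizer just constructed therefore has a *type* $(\alpha,\alpha')$, with $\alpha\in1+2\mathbb Z$ and $\alpha'\in n+1+2\mathbb Z$, in the following sense. The vertices in $\Lambda$ with $h>\alpha$ and those outside $\Lambda$ with $h>\alpha'$ lie on or above it. All other vertices lie on or below it.

Translation adds any even integer to both entries of a type, and reflection changes both signs. The maximum of two minimizers has as a type the entrywise maximum of their types. Suppose that $(\alpha,\alpha+g)$ occurs with $g\ge2$. Then $(\alpha+2,\alpha+2-g)$ occurs too, and taking the maximum gives $(\alpha+2,\alpha+g)$. This reduces the difference of the entries by $2$. Iterating, reflecting and translating, we reach type $(1,1)$ if $n$ is even and type $(1,0)$ if $n$ is odd. This is the assertion. ∎

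Suppose that this minimizer has no glide. Then almost all of it lies in open cells crossed by the line $h=\frac12$. Let $A_i=A_{i+m}$ and $B_j=B_{j+n}$ be positive numbers with $A_i+B_j\le a_{ij}^2$ on those cells. Cauchy–Schwarz gives $a\,ds\ge\sqrt A\,dx+\sqrt B\,dy$ along the minimizer, so
$$\Phi(v)\ge\sum_{i=0}^{m-1}\sqrt{A_i}+\sum_{j=0}^{n-1}\sqrt{B_j}.\tag{7}$$

If $v$ is odd, the cells in question are the translates of $\Sigma_v$ by $\mathbb Zv$ and the NW cells at $\mathbb Zv$. If $v$ is also realized, repeat the data of its ray periodically. On the NW cells, $A+B=1\le\beta^2$. Together with (2), this gives
$$\Phi(v)=\ell(v)\quad\text{if $v$ is odd and realized, and its minimizer has no glide.}\tag{8}$$

It remains to control glides.

**Lemma 7.** *A minimizer has no glide of length less than $2$.*

*Proof.* By symmetry it suffices to treat a horizontal glide. It cannot begin inside an edge with a light cell below, or end inside an edge with a light cell above. So a glide of length less than $2$ runs from $c-(\rho,0)$ to $c+(\rho',0)$, where $c\in\mathbb Z^2\setminus\Lambda$ and $\rho,\rho'\in[0,1]$. Reflecting in $c$ if necessary, assume $\rho\le\rho'$. Then $\rho<1$ and $\rho'>0$.

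If $\rho=0$, move the corner of the curve from $c$ to $c-(0,t)$. This shortens the incoming segment to first order in $t$. The outgoing segment now lies in a light cell and is longer by only $O(t^2)$. This contradicts minimality.

Let $\rho>0$. By Snell's law, the curve reaches the glide with horizontal momentum $1$ and vertical momentum $\sqrt\delta<1$. It therefore crosses the preceding row as a ray with $B=\delta$. Let $p$ and $q$ be the total light and dark widths of this crossing. Put $P=p/\sqrt{1-\delta}$ and $R=1/\sqrt\delta$. The row has height $1$, which means that $P+q=R$. Either $p\ge1$ or $q\le1-\rho$, and in both cases $P\ge\rho$.

The arc from the start of this crossing to $c+(\rho,0)$ has length
$$L=\sqrt\delta+p\sqrt{1-\delta}+q+2\rho .$$
The ray within the row that has the same endpoints has length
$$L'=\sqrt s+(p+\rho)\sqrt{1-s}+(q+\rho)\sqrt{1+\delta-s}$$
for some $s\in(0,1)$. We show that $L'<L$. Put
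$$E_1=\big(\sqrt{1-s}-\sqrt{1-\delta}\big)^2,\qquad E_2=\big(\sqrt{1+\delta-s}-1\big)^2 .$$
Expanding the squares and using $P+q=R$ gives
$$2(L-L')=R(\sqrt\delta-\sqrt s)^2+PE_1+(q+\rho)E_2+\rho\big(1-\sqrt{1-s}\big)^2-\rho(\delta-2s).$$
This is positive if $\eta:=\delta-2s\le0$.

If $\eta>0$, then $(\delta-s)^2\ge\delta\eta$, and
$$(\sqrt\delta-\sqrt s)^2\ge\frac\eta2,\qquad E_1\ge\frac{\delta\eta}{4-2\delta},\qquad E_1\ge E_2\ge\frac{\delta\eta}{4+2\delta}.$$
Also $PE_1+(q+\rho)E_2\ge\rho E_1+RE_2$. Writing $r=\sqrt\delta\le3/4$, we obtain
$$\frac{2(L-L')}{\rho\eta}\ge\frac1{2r}+\frac{r^2}{4-2r^2}+\frac r{4+2r^2}-1=\frac{\psi(r)}{2r(4-r^4)},$$
where $\psi(r)=4-8r+2r^2+2r^3-2r^4+3r^5$. This polynomial is convex for $r\ge0$, with $\psi'(3/4)=-65/256$ and $\psi(3/4)=49/1024$. So $\psi>0$ on $[0,3/4]$. Hence $L'<L$, a contradiction. ∎

Put $\mu_k=\ell(v_k)-(2k+1)$. Letting $s\to0$ shows that $\mu_k>k(\beta-1)$, so $K$ is well defined. The function $F_{v_k}$ is affine in $k$. Its maximum point $s(v_k)$ decreases strictly with $k$, starting from $s(v_0)=\frac12$. Hence the sequence $(\mu_k)$ is strictly convex. These facts hold for every $\beta>1$.

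**Lemma 8.** *On the cone spanned by $(2,0)$ and $v_K$, we have $\Phi(x,y)=x+\mu_Ky$. If $0<n\le m\le(2K+1)n$, no $(m,n)$-minimizer has a glide.*

*Proof.* If an $(m,n)$-minimizer has a horizontal glide, Lemma 7 lets us delete from it a segment of length $2$. By (2),
$$\Phi(m,n)\ge\Phi(m-2,n)+2.\tag{9}$$
A $v_k$-minimizer cannot contain a vertical segment of length $2$. So (8) and (9) give $\Phi(v_k)=\min\{\ell(v_k),\Phi(v_{k-1})+2\}$ for $k\ge1$, while $\Phi(v_0)=\ell(v_0)=\sqrt2$. Thus
$$\Phi(v_k)=2k+1+\mu_{\min(k,K)} .$$
In particular $\Phi(v_{K+1})=\Phi(v_K)+\Phi(2,0)$, which proves the first assertion.

Consider a monotone arc of width $W$ that crosses one open row. Append a horizontal segment of length less than $2$ to make its displacement equal to some $v_k$. By (2), the arc has length at least $W+\mu_K$. If equality holds, then $k\ge K$ and the completed arc generates a $v_k$-minimizer. By Lemma 7 the appended segment is then degenerate, so $W\ge2K+1$.

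Now suppose that an $(m,n)$-minimizer has a horizontal glide. The function $x\mapsto\Phi(x,n)-x$ is convex and nonincreasing. By (9) it is constant for $x\ge m-2$, so $\Phi(m,n)=m+n\mu_K$. Each of the $n$ row crossings in a period must then be an equality case above. Hence $m\ge(2K+1)n+2$. Likewise, a vertical glide forces $n\ge(2K+1)m+2$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Termination.** By Lemma 5 and induction, every pair $(u,v)$ that occurs consists of realized odd vectors with $\det(u,v)=2$. At each stage, the intervals $(s(u),s(v))$ are disjoint subintervals of $(s(v_K),\frac12)$. A split replaces one of them by subintervals that omit $(s^-,s^+)$, which has length $\delta$. So there are fewer than $1/(2\delta)$ splits.

Consequently, the octant is covered by the cones of the final pairs, the directions in $\mathcal W$, and the cone of $(2,0)$ and $v_K$.

**Reduction to $\beta\le5/4$.** For $\beta\ge5/4$ we have $\ell(v_1)\ge F_{v_1}(1/9)>3.42>2+\sqrt2$. So $K=0$, and the theorem asserts that $\mathfrak B$ is the regular octagon. The ball always contains this octagon, and it shrinks as $\beta$ increases. We may therefore assume $\beta\le5/4$.

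**Flat sides.** By Lemma 8 and (8), $\Phi=\ell$ on $\mathcal V$. Let $(u,v)$ be a final pair and put $w=u+v$. The line $\det(w,z)=\frac12$ crosses exactly the cells of $\Sigma^\infty$. Put the data of the ray of $v$ on the copies of $\Sigma_v$, and those of the ray of $u$ on the copies of $\Sigma_u$. On each joining dark cell,
$$A+B=1-s(u)+s(v)\le1+\delta=\beta^2 .$$
Lemma 8 and (7) give $\Phi(w)\ge\ell(u)+\ell(v)=\Phi(u)+\Phi(v)$. So $\Phi$ is linear on the cone of $u$ and $v$.

**The points of $\mathcal W$.** For a split pair,
$$F_v(s^+)\le\ell(v+kw)-k\ell(w)\le F_v(s(v+kw))\longrightarrow F_v(s^+).$$
Thus $\Phi(w)=\ell(w)$, and the one-sided derivative of $\Phi$ at $w$ in the direction $v$ is $F_v(s^+)$. Similarly, the derivative in the direction $u$ is $F_u(s^-)$. Any subgradient $p$ of $\Phi$ at $w$ therefore satisfies
$$p\cdot v\le F_v(s^+),\qquad p\cdot u\le F_u(s^-),\qquad p\cdot(u+v)=F_v(s^+)+F_u(s^-).$$
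So $p$ is unique, and $\Phi$ is differentiable at $w$.

**Corners.** The direction $(2,0)$ gives a corner because $\mu_K>0$. Any other $v\in\mathcal V$ has two neighbours $u_-,u_+$, with $\det(u_-,v)=\det(v,u_+)=2$. For $v=(1,1)$, we take $u_+$ to be the mirror image of $u_-$. Suppose that $v$ does not give a corner. Then
$$\Phi(u_-+u_+)=\Phi(u_-)+\Phi(u_+).\tag{10}$$

This is false if $u_-=(2,0)$ and $u_+=(0,2)$. If $\det(u_-,u_+)=2$, then $v=u_-+u_+$. Parity then forces $u_-=(2,0)$, $v=v_K$ and $u_+=v_{K-1}$, and (10) contradicts $\mu_K<\mu_{K-1}$.

In the remaining cases, project the rays of $u_\pm$ to loops in $\mathbb R^2/\Lambda$, using the horizontal segment if $u_-=(2,0)$. The loops have intersection number at least $2$, and each passes through $0$ once. So they meet at another point. This point is not a vertex, since at least one loop comes from a ray. By (10), the loops joined at this point lift to a minimizer.

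If both loops come from rays, Snell's law forces them to coincide, which is absurd. Otherwise the minimizer has a glide that begins and ends inside two $\Lambda$-equivalent edges. Such an edge would need dark cells both below and above it. So (10) is impossible.

Finally, each $w\in\mathcal W$ gives a limit of corners from both sides. This limit is extreme, because the extreme points of a planar convex body form a closed set. Theorem 1 is proved. ∎

**Proof of Corollary 2.** The number $\sigma=s(v_1)$ solves
$$\frac1{\sqrt\sigma}=\frac2{\sqrt{1-\sigma}}+\frac1{\sqrt{\beta^2-\sigma}} .$$
It increases with $\beta$ and satisfies $\sigma<\beta^2/10$. Hence $s(v_0)-s(v_1)=\frac12-\sigma$ exceeds $\delta$ exactly when $\beta<\beta_*$.

For $\beta<\beta_*$, comparison with the straight segment gives $\ell(v_1)\le\sqrt{10}\,(2+\beta)/3<2+\sqrt2$. So $K\ge1$, the pair $(v_1,v_0)$ splits, and there are infinitely many corners.

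For $\beta_*\le\beta\le5/4$,
$$\ell(v_2)-\ell(v_1)\ge\sqrt{1-\sigma}+\sqrt{\beta^2-\sigma}>0.91+1.10>2 .$$
So $K\le1$ and no pair splits. For larger $\beta$ we have $K=0$. ∎

## 6. Low contrast: proof of Theorem 3

Write $\theta_z$ for the polar angle of $z$. Fix $k\ge1$, and consider the sector between $v_k$ and $v_0$. As $\delta\to0$ we have $\mu_j\to|v_j|-(2j+1)$, which is strictly decreasing in $j$. So $K\ge k$ for small $\delta$. All error terms below refer to $\delta\to0$ and are uniform over pairs in the sector.

For a pair $(u,v)$ that occurs in the procedure, put $c=(u+v)/2$, $\theta=\theta_c$ and $\Delta=s(v)-s(u)$. We claim:

**(A)** On the ray of each $z\in\{u,v\}$, we have $A_i=\cos^2\theta_z+O(\sqrt\delta)$ and $B_j=\sin^2\theta_z+O(\sqrt\delta)$.

**(B)** If the pair splits, then $\delta|c|^2\le(2+o(1))\sin2\theta$. If it does not, then $|c|\ge\delta^{-1/8}$ and $\delta|c|^2\ge(2-o(1))\sin2\theta$.

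We argue by induction on the procedure. From the parent pair we use only the bound $\delta|c|^2\le3$, so the errors do not accumulate.

*Proof of (A).* Along a staircase, consecutive $A_i$ differ by $\pm\delta$, and so do consecutive $B_j$. For an initial pair, their oscillation is at most $\delta$. For a pair created by a split with sum $w_0$, the data on each ray are a piece of $w_0$-periodic data. Their oscillation is therefore $O(\delta|w_0|)=O(\sqrt\delta)$. Thus
$$A_i=1-s(z)+O(\sqrt\delta),\qquad B_j=s(z)+O(\sqrt\delta).$$
The equation $\sum A_i^{-1/2}=\sum B_j^{-1/2}$ gives $\tan^2\theta_z=\bar B/\bar A$ for suitable means $\bar A,\bar B$ of these numbers. So $s(z)=\sin^2\theta_z+O(\sqrt\delta)$, which proves (A).

*Proof of (B).* We have $\sin(\theta_v-\theta_u)=2/(|u||v|)$. If $|c|<\delta^{-1/8}$, then (A) shows that $\Delta$ is at least a positive constant times $\delta^{1/4}$. The pair splits, and (B) holds.

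Otherwise $\theta_u,\theta_v=\theta+o(1)$. Let $y^+(x)$ be the graph formed by the ray of $v$ followed by that of $u$. Let $y^-(x)$ be formed in the opposite order. Denote their data by $A^\pm,B^\pm,X^\pm,Y^\pm$, and write $c=(c_1,c_2)$. The signed area between the graphs is $\det(u,v)=2$. Reflection in $c$ exchanges them, so
$$\int_0^{c_1}(y^+-y^-)\,dx=1.\tag{11}$$

The data of $y^+$ are those of $\Sigma^+$, with parameter $s(v)$ on the first ray and $s(u)+\delta$ on the second. The data of $y^-$ are those of $\Sigma^-$, with parameters $s(u)$ and $s(v)-\delta$. In a column $i<c_1$ or a row $j<c_2$, at least one graph is still on its first ray. Since $\Sigma^\pm$ agree up to $c$,
$$A_i^--A_i^+\in\{\Delta,\delta\}\quad(i<c_1),\qquad B_j^+-B_j^-\in\{\Delta,\delta\}\quad(j<c_2).$$

For $x\le c_1$ we have $y^-\le c_2$ and $y^-=(1+o(1))\,x\tan\theta$. The identities $Y^\pm(y^\pm)=X^\pm(x)$ give
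$$Y^+(y^+)-Y^+(y^-)=\big[X^+(x)-X^-(x)\big]+\big[Y^-(y^-)-Y^+(y^-)\big].$$
By (A) and the mean value theorem,
$$\frac{y^+-y^-}{\sin\theta}=(1+o(1))\,e(x)\left(\frac x{2\cos^3\theta}+\frac{x\tan\theta}{2\sin^3\theta}\right),$$
where $e(x)$ lies between $\Delta$ and $\delta$. Substituting in (11) gives
$$e\,|c|^2=(2+o(1))\sin2\theta$$
for some $e$ between $\Delta$ and $\delta$. The pair splits exactly when $\Delta>\delta$, so (B) follows.

*The criterion.* Every $w\in\mathcal W$ is primitive in $\Lambda$ and has even coordinates. Equivalently, $w=2z$ with $z=(m,n)$, where $m,n$ are coprime and $m+n$ is odd.

Take any such $z$ in the sector. If $2z\in\mathcal W$, then (B) gives $\delta|z|^2\le(2+o(1))\sin2\theta_z$. If not, then $2z$ is a combination, with positive integer coefficients, of the vectors of a final pair. For that pair, $|z|\ge|c|$ and $\theta_z=\theta+o(1)$. So (B) gives $\delta|z|^2\ge(2-o(1))\sin2\theta_z$. Since $2\sin2\theta_z=4mn/|z|^2$, this proves the first assertion.

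*The count.* Coprime pairs with odd sum have density $4/\pi^2$ in $\mathbb Z^2$. The part of the sector where $\delta|z|^2\le2\sin2\theta_z$ has area $(\frac12-\sin^2\theta_{v_k})/\delta$. By the termination argument, the number of splits below the sector is at most
$$s(v_k)/\delta=(\sin^2\theta_{v_k}+o(1))/\delta .$$
Letting $\delta\to0$ and then $k\to\infty$ gives $\delta|\mathcal W|\to2/\pi^2$. Finally, $N(\beta)=8|\mathcal W|$ and $\delta\sim2(\beta-1)$. ∎

## 7. General media: proof of Theorem 4

Let $a$ be a rectangular medium, and now let $\Lambda$ denote a rectangular lattice of periods of $a$ and its grid.

### The separable case

Let $a^2=f(x)+g(y)$, and write $\langle\cdot\rangle$ for the average over a period. Then
$$\Phi(\xi)=\max_{-\min f\le t\le\min g}\Big(|\xi_1|\langle\sqrt{f+t}\rangle+|\xi_2|\langle\sqrt{g-t}\rangle\Big).\tag{12}$$
Indeed, put $A=f+t$ and $B=g-t$. Along every curve, $a\,ds\ge\sqrt A\,|dx|+\sqrt B\,|dy|$. For $t$ in the open interval, equality holds along the level curves of $Y\pm X$. Their asymptotic slopes are $\mp\langle A^{-1/2}\rangle/\langle B^{-1/2}\rangle$, and this ratio decreases strictly from $\infty$ to $0$ as $t$ increases. This proves (12).

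Each direction in an open quadrant has a unique maximizing $t$, and different directions have different ones. So $\partial\mathfrak B$ contains no segment.

### The nonseparable case

At a vertex, let
$$\kappa=a^2_{NE}+a^2_{SW}-a^2_{NW}-a^2_{SE}.$$
The medium is separable exactly when $\kappa$ vanishes at every vertex. Fix a vertex $z_0$ with $\kappa\ne0$.

An extreme point of a planar convex body that is not exposed is an endpoint of a boundary segment. There are only countably many such points. It therefore suffices to count the exposed points $\xi$ of $\mathfrak B$ that are not parallel to a nonzero period. Fix one, and choose $p$ with $p\cdot z\le\Phi(z)$ for all $z$, with equality exactly on $\mathbb R_{\ge0}\,\xi$.

**Step 1: calibrated curves.** By (2), the function
$$U(z)=\inf_{\lambda\in\Lambda}\big(d(\lambda,z)+p\cdot\lambda\big)$$
is finite. It satisfies $U(z')-U(z)\le d(z,z')$ and $U(z+\lambda)=U(z)+p\cdot\lambda$. Call a curve *calibrated* if the length of each subarc equals the increase of $U$ along it. Calibrated curves are shortest, and they are preserved by limits and by translations in $\Lambda$.

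On a shortest curve from $0$ to $T\xi$, the length exceeds the increase of $U$ by $o(T)$. This excess is nonnegative and additive over subarcs. So there are subarcs whose lengths tend to infinity and whose excess tends to zero. Translating them and passing to a limit gives a bi-infinite calibrated curve.

Calibrated curves have two properties.

**(i)** The displacement $z$ of a calibrated arc of length $T$ satisfies $z/T\to\xi$, uniformly as $T\to\infty$. Indeed, $p\cdot z=T+O(1)$ and $\Phi(z)\le T+O(1)$, and $p$ exposes $\xi$.

**(ii)** A calibrated curve projects injectively to $\mathbb R^2/\Lambda$. Indeed, a nondegenerate subarc with displacement $\lambda\in\Lambda$ would have length $p\cdot\lambda$. By (2) this is at least $\Phi(\lambda)$, so $\lambda$ would be a positive multiple of $\xi$.

**Step 2: a calibrated curve is eventually a ray.** By (ii), it meets finitely many vertices. So only finitely many of its glides contain a vertex, and these are bounded by (i).

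Every other glide lies inside an edge. At both of its ends, the curve enters the adjacent cell of larger index at the critical angle, heading away from the glide. Suppose there were infinitely many such glides. Then infinitely many would project to disjoint intervals on one edge of the torus, and some two would be arbitrarily close. The segments leaving their facing ends would cross inside the cell. This contradicts (ii).

So a final half $\gamma$ of the curve has no vertices and no glides. Snell's law preserves the signs of both components of its momentum, and neither component vanishes, by (i). After reflecting the coordinates in one of four ways, $\gamma$ is a ray.

Its numbers $A_i,B_j$ are bounded above. They are also bounded away from $0$. Otherwise $\gamma$ would have arbitrarily long arcs within a single column or row, contrary to (i).

**Step 3: the gap at $z_0$.** Let $\mathcal K$ be the set of graphs over $\mathbb R$ that are locally uniform limits of translates $\gamma+\lambda$, as the first coordinate of $\lambda$ tends to $-\infty$. This set is closed and $\Lambda$-invariant. It is totally ordered, because distinct translates of $\gamma$ are disjoint.

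Each element of $\mathcal K$ is calibrated, meets finitely many vertices, and is a ray between them. It inherits numbers $A_i,B_j$ with the same bounds as $\gamma$. By (3), each difference $B_{j+1}-B_j$ is a difference of two of the finitely many values of $a^2$. This remains true in the limit, even where the limit passes through a vertex.

No translate of $\gamma$ contains $z_0$. Let $g^+$ be the lowest element of $\mathcal K$ that is a limit of translates passing above $z_0$. Let $g^-$ be the highest that is a limit of translates passing below $z_0$. Both exist by compactness, and $g^-\le g^+$. No element of $\mathcal K$ meets the open region $\Omega$ between them.

We claim that $g^+\ne g^-$. Otherwise their common graph passes through $z_0$, from the SW cell to the NE cell. Approximation from above shows that $B$ changes there by $a_{NW}^2-a_{SW}^2$. Approximation from below gives the change $a_{NE}^2-a_{SE}^2$. These numbers differ by $\kappa\ne0$, which proves the claim.

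If $\Omega$ meets $\Omega+\lambda$, the ordering of $\mathcal K$ forces $g^-$ to be invariant under $\lambda$. By (ii), $\lambda=0$. So $\Omega$ projects injectively to the torus. It therefore has finite area and contains finitely many vertices.

**Step 4: the gap is bounded.** For large $x$ there is no vertex on or between $g^-$ and $g^+$. They are then rays through the same staircase. By (3), there is a constant $e$ such that
$$B_j^+-B_j^-=A_i^--A_i^+=e$$
along this staircase.

Evaluate the associated functions $\tau^\pm$ at the SW corners of the successive cells. Both remain bounded, because each is Lipschitz and is constant along its ray. If $e\ne0$, every step of the staircase changes $\tau^+-\tau^-$ by an amount of fixed sign that is bounded away from zero. Hence $e=0$.

The two rays are thus level curves of the same function $Y(y)-X(x)$, where $X$ and $Y$ are bi-Lipschitz. If the levels were different, $g^+-g^-$ would be bounded below by a positive constant, and $\Omega$ would have infinite area. So $g^+=g^-$ for large $x$. The same argument applies as $x\to-\infty$.

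**Step 5: countability.** The graphs $g^\pm$ are distinct but agree outside a bounded interval. A ray continues uniquely except at a vertex, so they first separate at a vertex and last rejoin at another. Hence $g^+$ contains a ray joining two vertices.

By Section 2, such a ray is determined by its staircase, so there are only countably many. By Step 3, all the numbers $B_j$ of $g^+$ therefore belong to a countable set that does not depend on $\xi$. After its last vertex, $g^+$ is a ray determined by that vertex and one number $B_j$. By (i), this ray determines $\xi$. So there are only countably many possible $\xi$, which proves part 2.

### Differentiability

Every unit vector is an outer normal to $\mathfrak B$ at some extreme point. If there are only countably many extreme points, one of them must have more than one normal, and so is a corner.

In the separable case, (12) with $t=\min g$ gives
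$$\Phi(1,y)\ge\Phi(1,0)+|y|\,\big\langle\sqrt{g-\min g}\,\big\rangle .$$
So there is a corner unless $g$ is constant. The same applies to $f$. This completes the proof of Theorem 4. ∎
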